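\documentclass[11pt]{article}

\usepackage[numbers]{natbib}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\calI}{\mathcal{I}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Gr}{\mathrm{Greedy}}
\newcommand{\vmin}{v_{\mathrm{min}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs for Bayesian persuasion with combinatorial actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In Bayesian persuasion with combinatorial actions, a sender decides what to disclose to a receiver, who then picks an independent set of a matroid or a path in a graph. Fujii and Sakaue proved three main results about this model: hardness of constant-factor approximation, tractability for matroids with a constant number of states, and approximability under CCE-persuasiveness. We give simpler proofs of all three. We first derive the four hardness theorems from one short lemma. Three of them become direct reductions from 3SAT that use no PCP theorem and give stronger conclusions. We then handle a constant number of states by one linear program over an explicit list of posteriors, with no cell enumeration or perturbation argument. We finally replace the ellipsoid method for CCE-persuasiveness by bisection on a single number.
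\end{abstract}

\section{Introduction}

A party who knows more than a decision maker can steer the decision by choosing what to disclose. Bayesian persuasion \citep{KG11} makes this precise. A \emph{sender} commits to a random rule that maps the state of nature to a signal, and a \emph{receiver} sees the signal and takes the action that he now believes to be best. If the actions are listed explicitly, the sender's best rule is the solution of a small linear program (LP).

The list is exponentially long when the receiver chooses a portfolio, a spanning tree, or a route. \citet{FS21} determined the complexity of persuasion in several such cases. Their proofs draw on hardness of approximation for linear equations, on algorithms for hyperplane arrangements, and on the ellipsoid method with approximate separation. This paper shows that none of these three tools is needed.

\subsection{Our Results}

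We reprove each of the three main results of \citep{FS21} at full strength.

First, we prove that constant-factor approximation is NP-hard for partition matroids, uniform matroids, graphic matroids, and paths. The original proof for partition matroids imports the hardness of public persuasion \citep{DX17}, which rests on a theorem about almost colorable graphs \citep{KS12}. The other three proofs encode a gap version of solving linear equations \citep{GR09}. We obtain all four from Lemma~\ref{lem:gadget}. For uniform matroids, graphic matroids, and paths, the starting point is plain 3SAT. In the two matroid cases it is even NP-hard to decide whether the optimum is positive. For partition matroids we reduce from the maximum stable set problem, and the bound improves from a constant to $n^{1-\epsilon}$, where $n$ is the number of elements. This is the only place where a PCP-based result is used.

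Next, we give a polynomial-time algorithm for matroids when the number of states is constant. We compute the vertices of the regions on which the greedy order is fixed, and write the prior as the best convex combination of them. The resulting LP has one equation per state. If the sender's utility is linear, the argument also removes the non-degeneracy assumption of \citep{FS21}.

Finally, we compute approximately optimal CCE-persuasive schemes from the oracle assumed in \citep{FS21}. The algorithm bisects on one multiplier and mixes two deterministic schemes. It solves no LP and needs no upper bound on the optimum.

Besides the inapproximability of stable sets, we rely only on the NP-hardness of 3SAT, the correctness of the matroid greedy algorithm, and basic facts of linear programming. No lemma of \citep{FS21} is used.

\subsection{Related Work}

The closest work is \citep{FS21}, to which the model and the three results are due.

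Utilities that force the persuaded vertices of a graph to form a stable set, as in Lemma~\ref{lem:gadget}(a), come from \citet{DX17}, who build on \citet{CCD15}. Their sender has to split the whole prior into good posteriors, which leads to graph coloring. A dummy state that carries most of the prior appears in \citet{CCMG20} and in \citep{FS21}. We combine the two devices, so that a single stable set suffices. The further observation is that a matroid or path constraint can itself test whether this set is large or meets every clause, so no gap has to be imported. For multiple receivers, \citet{CCG20} ruled out every approximation factor under a $k$-voting rule, a result close in spirit to Theorem~\ref{thm:uniform}. Stable set reductions have also been used in other persuasion models \citep{HMP20,GMRS21}.

\citet{Xu20} applied hyperplane arrangements to public persuasion with few states, and \citep{FS21} extended this approach to matroids. We instead use the concavification view of \citet{KG11}, together with the known fact that extreme posteriors suffice; see \citet{LM17}.

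Bisecting on a Lagrange multiplier and combining the last two solutions is a standard technique, used for example by \citet{JV01} for the $k$-median problem. \citet{DNPW19} studied persuasion through Lagrangian duality. Our contribution here is to observe that this technique can replace the ellipsoid argument, which \citep{FS21} adapted from \citep{Xu20}.

\section{Problem Settings and Preliminaries}

We recall the model of \citep{FS21}, expressed in terms of posteriors.

\paragraph{Notation.}
We write $\Delta_X$ for the set of probability distributions on a finite set $X$. A set of pairwise non-adjacent vertices of a graph is called \emph{stable}; the word \emph{independent} is reserved for matroids.

\subsection{Basic Setting}

The state $\theta$ lies in a finite set $\Theta$ and has a prior $\mu\in\Delta_\Theta$ with full support. The receiver's actions form a family $\calI\subseteq 2^E$, where $|E|=n$. In state $\theta$, an action $S$ gives utility $s_\theta(S)\ge0$ to the sender and $r_\theta(S)\ge0$ to the receiver. A utility is \emph{linear} if it is a sum of weights of the elements of $S$. General utilities and matroids are accessed by oracles, and all values are rationals of polynomial bit length.

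For $\xi\in\Delta_\Theta$, put $s_\xi=\sum_\theta\xi(\theta)s_\theta$ and $r_\xi=\sum_\theta\xi(\theta)r_\theta$. Let $\calB(\xi)$ be the set of \emph{best responses}, that is, the maximizers of $r_\xi$ over $\calI$. The receiver resolves ties in the sender's favor, so at belief $\xi$ she earns
\[
\hat s(\xi)=\max_{S\in\calB(\xi)}s_\xi(S).
\]

A \emph{signaling scheme} sends signal $\sigma$ in state $\theta$ with probability $\phi_\theta(\sigma)$. To compute a scheme is to list its non-zero probabilities. Signal $\sigma$ occurs with probability $q_\sigma=\sum_\theta\mu(\theta)\phi_\theta(\sigma)$ and induces the posterior $\xi_\sigma(\theta)=\mu(\theta)\phi_\theta(\sigma)/q_\sigma$. The \emph{value} of the scheme is $\sum_\sigma q_\sigma\hat s(\xi_\sigma)$, and $\opt$ denotes the best value.

Every scheme satisfies $\sum_\sigma q_\sigma\xi_\sigma=\mu$. Conversely, any convex combination $\mu=\sum_p\lambda_p\,p$ of distributions $p$ is realized by the scheme
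\begin{equation}\label{eq:realize}
\phi_\theta(p)=\lambda_p\,p(\theta)/\mu(\theta),
\end{equation}
whose signal $p$ has probability $\lambda_p$ and posterior $p$. Renaming each signal by the action it induces gives a direct persuasive scheme of the same value, which is the form used in \citep{FS21}.

\subsection{Matroids}

A matroid is a non-empty family $\calI$ of \emph{independent} sets that is closed under taking subsets, and in which a smaller set can always be enlarged by an element of a larger one. Its minimal dependent sets are called \emph{circuits}. In a \emph{partition matroid}, $E$ is split into blocks and each block has a capacity. In the \emph{uniform matroid} of rank $k$, the circuits are the sets of size $k+1$. In a \emph{graphic matroid}, they are the cycles of a graph.

Given weights $w\colon E\to\mathbb{R}_{\ge0}$, add a stop symbol $\bot$ with $w(\bot)=0$. An ordering $\pi$ of $E\cup\{\bot\}$ is \emph{sorted} if the weights are non-increasing along it. Let $\Gr(\pi)$ be the set obtained by scanning $\pi$ up to $\bot$ and keeping each element that preserves independence. The following facts are standard; Appendix~\ref{app:greedy} gives a proof.

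\begin{lemma}\label{lem:greedy}
\textup{(a)} The maximum weight independent sets are exactly the sets $\Gr(\pi)$ with $\pi$ sorted.

\textup{(b)} An element $e$ of positive weight lies in some maximum weight independent set if and only if no circuit consists of $e$ and elements strictly heavier than $e$.
\end{lemma}

\subsection{Minimization Setting with Path Constraints}

Here $\calI$ is the set of paths between two given nodes of a directed graph, and $s_\theta$ and $r_\theta$ are costs. Thus $\calB(\xi)$ consists of the paths that minimize $r_\xi$, and $\hat s(\xi)$ is the least value of $s_\xi$ among them. The sender minimizes $\sum_\sigma q_\sigma\hat s(\xi_\sigma)$, and approximation ratios are at least $1$.

\section{Hardness Results}

All four reductions share one construction. In each of them both utilities are linear, and the sender's utility does not depend on the state.

Let $G$ be a graph with vertex set $V=\{1,\dots,N\}$, and let $\delta\in(0,1/2]$. Take $\Theta=V\cup\{0\}$, with $\mu(0)=1-\delta$ and $\mu(v)=\delta/N$ for $v\in V$. Define
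\[
g_v(\xi)=\xi(v)-\sum_{u\text{ adjacent to }v}\xi(u)-\frac{\delta}{N},
\qquad
A(\xi)=\{v\in V\mid g_v(\xi)\ge0\}.
\]

\begin{lemma}\label{lem:gadget}
\textup{(a)} The set $A(\xi)$ is stable for every $\xi\in\Delta_\Theta$.

\textup{(b)} For every stable set $U$, some scheme induces, with probability at least $1-\delta$, a posterior $\xi$ with $A(\xi)=U$.
\end{lemma}

\begin{proof}
If $v\in A(\xi)$, then $\xi(v)>\xi(u)$ for every neighbor $u$ of $v$. Two adjacent vertices cannot both have this property, which proves (a).

For (b), reveal only whether $\theta\in U\cup\{0\}$. The answer is yes with probability at least $1-\delta$. The resulting posterior $\xi$ is at least $\delta/N$ on $U$ and vanishes on $V\setminus U$. Since $U$ is stable, $g_v(\xi)\ge0$ for $v\in U$, while $g_v(\xi)<0$ for $v\notin U$.
\end{proof}

The receiver's weights will be $2$, $2+g_v$, or $2-g_v$. This means that the weight in state $\theta$ is the value of that function at the point mass on $\theta$. Since $g_v$ is affine, the expected weight at $\xi$ is the value of the same function at $\xi$. All weights are positive, because $-3/2\le g_v\le1$. In each instance $\hat s(\xi)$ will be a simple function of $A(\xi)$, so the value of a given scheme can be evaluated in polynomial time.

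\subsection{Partition Matroid Constraints}

Here the sender's payoff is the size of $A(\xi)$. We use the classical fact that, for every fixed $\epsilon>0$, it is NP-hard to find a stable set whose size is within a factor $N^{1-\epsilon}$ of the maximum \citep{Has99,Zuc07}.

\begin{theorem}\label{thm:partition}
For partition matroids with blocks of size two, computing an $\alpha$-approximate scheme is NP-hard for every constant $\alpha\in(0,1]$, and also for $\alpha=n^{\epsilon-1}$ with any fixed $\epsilon\in(0,1)$.
\end{theorem}

\begin{proof}
Let $\delta=1/2$. For each vertex $v$, create a block $\{v,v'\}$ of capacity one, with receiver's weights $2+g_v$ for $v$ and $2$ for $v'$. The sender earns $1$ for each chosen element of $V$. Then $\hat s(\xi)=|A(\xi)|$.

Let $k$ be the maximum size of a stable set. Lemma~\ref{lem:gadget}(b) gives $\opt\ge k/2$, so an $\alpha$-approximate scheme has a signal $\sigma$ with $|A(\xi_\sigma)|\ge\alpha k/2$. This set is stable by Lemma~\ref{lem:gadget}(a), and we find it by trying all signals. As $n=2N$, the theorem follows from the cited fact.
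\end{proof}

\begin{remark}
With $P$ blocks of size two and linear utilities, the sender's payoff is a sum of $P$ terms, each of which can be optimized separately by a small LP. The best of these $P$ schemes is $1/P$-approximate. Hence the exponent in Theorem~\ref{thm:partition} is optimal, and the zero-versus-positive argument below cannot work for this case unless $\mathrm{P}=\mathrm{NP}$.
\end{remark}

\subsection{Uniform Matroid Constraints}

For the remaining three reductions, $G$ is the textbook graph of a 3SAT formula with $m$ clauses \citep{Karp72}. Its $N=3m$ vertices are the occurrences of literals, and $V_j$ is the triple that belongs to clause $j$. Two occurrences are adjacent if they lie in the same clause or contradict each other. A stable set is a consistent choice of at most one literal per clause. Therefore the following are equivalent:
\begin{itemize}
\item the formula is satisfiable;
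\item some stable set has at least $m$ vertices;
\item some stable set meets every $V_j$.
\end{itemize}

\begin{theorem}\label{thm:uniform}
For uniform matroids, it is NP-hard to distinguish $\opt\ge1/2$ from $\opt=0$. In particular, computing an $\alpha$-approximate scheme is NP-hard for every $\alpha\in(0,1]$.
\end{theorem}

\begin{proof}
Let $\delta=1/2$, and take the uniform matroid of rank $2m+1$ on $E=V\cup\{e\}$. The receiver's weights are $2$ for $e$ and $2-g_v$ for $v\in V$. The sender earns $1$ if $e$ is chosen and $0$ otherwise.

The elements strictly heavier than $e$ are those of $V\setminus A(\xi)$. By Lemma~\ref{lem:greedy}(b), $\hat s(\xi)=1$ if there are at most $2m$ of them, that is, if $|A(\xi)|\ge m$. Otherwise $\hat s(\xi)=0$. By Lemma~\ref{lem:gadget}, $\opt\ge1/2$ if the formula is satisfiable and $\opt=0$ if it is not. An $\alpha$-approximate scheme has positive value exactly in the first case.
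\end{proof}

\subsection{Graphic Matroid Constraints}

Only the matroid changes: the clauses now become the circuits through $e$.

\begin{theorem}\label{thm:graphic}
The statement of Theorem~\ref{thm:uniform} also holds for graphic matroids.
\end{theorem}

\begin{proof}
Keep $\delta$, $E$, and both utilities from the previous proof. Draw $e$ as an edge, and join its ends by $m$ internally disjoint paths of length three, where the edges of the $j$th path are the elements of $V_j$. The cycles through $e$ are exactly the sets $V_j\cup\{e\}$. By Lemma~\ref{lem:greedy}(b), $\hat s(\xi)=1$ if $A(\xi)$ meets every $V_j$, and $\hat s(\xi)=0$ otherwise. Lemma~\ref{lem:gadget} again gives $\opt\ge1/2$ for a satisfiable formula and $\opt=0$ for an unsatisfiable one.
\end{proof}

\subsection{Path Constraints}

Here the sender pays for each clause that $A(\xi)$ misses, and a small $\delta$ creates the gap.

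\begin{theorem}\label{thm:path}
For path constraints, computing an $\alpha$-approximate scheme is NP-hard for every constant $\alpha\ge1$.
\end{theorem}

\begin{proof}
Let $\delta=1/(2\lceil\alpha\rceil m)$. The receiver travels from $x_0$ to $x_m$ through nodes $x_1,\dots,x_{m-1}$. Four parallel arcs lead from $x_{j-1}$ to $x_j$: an arc $e_j$ that costs him $2$ and, for each $v\in V_j$, an arc that costs him $2-g_v$. (Subdivide the arcs if a simple graph is required.) The sender pays $1$ for each arc $e_j$ that is used.

The receiver takes a cheapest arc at each step, so he avoids $e_j$ exactly when $A(\xi)$ meets $V_j$. Thus $\hat s(\xi)$ is the number of triples that $A(\xi)$ misses. If the formula is unsatisfiable, every scheme costs at least $1$ by Lemma~\ref{lem:gadget}(a). If it is satisfiable, Lemma~\ref{lem:gadget}(b) gives $\opt\le\delta m$, so an $\alpha$-approximate scheme costs at most $1/2$.
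\end{proof}

The same proof allows $\alpha$ to be as large as $2^{\mathrm{poly}(m)}$.

\section{Polynomial-time Algorithm for Constant Number of States}

In this section, $\calI$ is a matroid, the receiver's utility is linear, and $d=|\Theta|-1$ is a constant. Let $\psi_i=(r_\theta(\{i\}))_{\theta\in\Theta}$ for $i\in E$, and let $\psi_\bot=0$. The weight of $i$ at belief $\xi$ is then $\psi_i^\top\xi$. Write $\calI^*=\bigcup_{\xi\in\Delta_\Theta}\calB(\xi)$ for the family of all possible best responses. The non-degeneracy condition of \citep{FS21} is the following.

\begin{assumption}\label{asm}
For every ordering $i_1,\dots,i_n$ of $E$, any $d+1$ of the differences $\psi_{i_t}-\psi_{i_{t+1}}$, $1\le t<n$, are linearly independent.
\end{assumption}

Consider the $O(n^2)$ equations
\begin{equation}\label{eq:list}
\psi_i^\top\xi=\psi_j^\top\xi\quad(i,j\in E\cup\{\bot\},\ i\ne j),
\qquad\qquad
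\xi(\theta)=0\quad(\theta\in\Theta).
\end{equation}
Call a point of $\Delta_\Theta$ a \emph{corner} if it is the unique solution of $\sum_\theta\xi(\theta)=1$ together with some $d$ of these equations. There are $O(n^{2d})$ corners, and Gaussian elimination finds them all. The first lemma shows that no other posterior is needed. The second shows that the corners are easy to evaluate.

\begin{lemma}\label{lem:corner}
If $S\in\calB(\xi)$, then $\xi$ is a convex combination of corners $p$ with $S\in\calB(p)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:greedy}(a), $S=\Gr(\pi)$ for some $\pi$ that is sorted at $\xi$. The beliefs at which $\pi$ is sorted form a polytope containing $\xi$, and by the same lemma $S$ is a best response throughout this polytope. Each inequality defining the polytope becomes one of the equations \eqref{eq:list} when it is tight. Hence its vertices are corners.
\end{proof}

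\begin{lemma}\label{lem:ties}
Under Assumption~\ref{asm}, at most $(2d+2)!$ orderings are sorted at any $\xi\in\Delta_\Theta$.
\end{lemma}

\begin{proof}
Sort $E$ by weight. At most $d$ consecutive pairs are tied, since otherwise $\xi\ne0$ would be orthogonal to $d+1$ linearly independent vectors of $\mathbb{R}^{d+1}$. Appending $\bot$ adds at most one tied pair. So at most $2d+2$ items take part in ties, and all other items have fixed positions.
\end{proof}

\begin{algorithm}[tb]
\caption{Persuasion with a constant number of states}\label{alg:corner}
\begin{algorithmic}[1]
\STATE List the corners $p$ and compute $\hat s(p)$ for each of them.
\STATE Maximize $\sum_p\lambda_p\hat s(p)$ subject to $\sum_p\lambda_p\,p=\mu$ and $\lambda\ge0$.
\STATE \textbf{return} the scheme \eqref{eq:realize}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:constant}
Under Assumption~\ref{asm}, the family $\calI^*$ has $O(n^{2d})$ members and can be listed in polynomial time, and Algorithm~\ref{alg:corner} computes an optimal scheme in polynomial time for arbitrary sender's utilities. If the sender's utility is linear, it computes an optimal scheme in polynomial time even without Assumption~\ref{asm}.
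\end{theorem}

\begin{proof}
Any feasible $\lambda$ sums to $1$, so it gives a scheme whose value is the objective of the LP. Conversely, take any scheme. For each of its posteriors $\xi$, let $S$ be the action chosen there, and write $\xi=\sum_p\gamma_p\,p$ as in Lemma~\ref{lem:corner}. Then
\[
\hat s(\xi)=s_\xi(S)=\sum_p\gamma_p\,s_p(S)\le\sum_p\gamma_p\,\hat s(p).
\]
Averaging the vectors $\gamma$ over the signals gives a feasible $\lambda$ whose objective is at least the value of the scheme. Hence the algorithm returns an optimal scheme. Its LP has $d+1$ equations and $O(n^{2d})$ variables, so it remains to compute $\hat s(p)$.

Under Assumption~\ref{asm}, Lemmas~\ref{lem:greedy}(a) and~\ref{lem:ties} let us list $\calB(p)$ by a constant number of greedy runs, and this gives $\hat s(p)$. By Lemma~\ref{lem:corner}, $\calI^*$ is the union of these lists.

If the sender's utility is linear, one run suffices. Sort $E$ by the receiver's weights, break ties by the sender's weights, and put $\bot$ last. This ordering is sorted for $r_p+\eta s_p$ for all small $\eta>0$. Its greedy set therefore maximizes $r_p$ and, subject to that, $s_p$.
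\end{proof}

\section{Polynomial-time Algorithm for CCE-Persuasiveness}

We now allow arbitrary $\calI$, $s_\theta$, and $r_\theta$. A scheme that recommends actions is \emph{CCE-persuasive} if always obeying it is at least as good for the receiver as acting on the prior. Let $C=\max_{S\in\calI}r_\mu(S)$. In this section, $\opt$ is the optimal value of
\begin{equation}\label{eq:cce}
\max_{\phi_\theta\in\Delta_\calI\ (\theta\in\Theta)}\ \sum_{\theta,S}\mu(\theta)\phi_\theta(S)s_\theta(S)
\quad\text{subject to}\quad
\sum_{\theta,S}\mu(\theta)\phi_\theta(S)r_\theta(S)\ge C.
\end{equation}
As in the algorithm of \citep{FS21}, the number $C$ is taken as known. For a linear utility on a matroid, one greedy run computes it.

Only one constraint links the states, so one multiplier $y\ge0$ is enough. Fix $\alpha\in(0,1]$. Given $\theta$ and $y$, an \emph{$\alpha$-oracle} returns $S\in\calI$ with
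\begin{equation}\label{eq:oracle}
s_\theta(S)+y\,r_\theta(S)\ge\alpha\,s_\theta(S')+y\,r_\theta(S')\qquad\text{for all }S'\in\calI.
\end{equation}
Let $\phi^y$ be the deterministic scheme that recommends the oracle's answer in each state. Let $s(y)$ and $r(y)$ be the expected utilities of the sender and the receiver when $\phi^y$ is obeyed.

\begin{algorithm}[tb]
\caption{Bisection for CCE-persuasiveness}\label{alg:cce}
\begin{algorithmic}[1]
\STATE If $r(0)\ge C$, \textbf{return} $\phi^0$.
\STATE Set $a\gets0$ and $b\gets1$. Double $b$ until $r(b)\ge C$.
\WHILE{$(b-a)\,C>\epsilon\vmin$}
\STATE Set $y\gets(a+b)/2$. If $r(y)<C$, set $a\gets y$; otherwise set $b\gets y$.
\ENDWHILE
\STATE \textbf{return} $\lambda\phi^a+(1-\lambda)\phi^b$, where $\lambda\in[0,1]$ solves $\lambda r(a)+(1-\lambda)r(b)=C$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:cce}
Suppose that we have a polynomial-time $\alpha$-oracle and a number $\vmin>0$ such that $\opt=0$ or $\opt>\vmin$. For every $\epsilon\in(0,\alpha)$, Algorithm~\ref{alg:cce} returns a CCE-persuasive scheme of value at least $(\alpha-\epsilon)\opt$, in time polynomial in the input size and $\log(1/\epsilon)$.
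\end{theorem}

\begin{proof}
Average \eqref{eq:oracle} over $\theta\sim\mu$, with $S'$ drawn from an optimal solution of \eqref{eq:cce}. This gives
\begin{equation}\label{eq:lagrange}
s(y)\ge\alpha\,\opt+y\,\bigl(C-r(y)\bigr)\qquad\text{for all }y\ge0.
\end{equation}
If $r(0)\ge C$, then $\phi^0$ is feasible and has value at least $\alpha\,\opt$.

Otherwise the bisection maintains $r(a)<C\le r(b)$; no monotonicity of $r$ is needed for this. Hence $\lambda$ exists and the output is feasible. Put
\[
D=\lambda\bigl(C-r(a)\bigr)=(1-\lambda)\bigl(r(b)-C\bigr),
\]
and note that $0\le D\le C$. Applying \eqref{eq:lagrange} at $a$ and at $b$, we find that the output has value
\[
\lambda s(a)+(1-\lambda)s(b)\ \ge\ \alpha\,\opt-(b-a)D\ \ge\ \alpha\,\opt-\epsilon\vmin.
\]
This is at least $(\alpha-\epsilon)\opt$ if $\opt>\vmin$. If $\opt=0$, every feasible scheme is optimal.

For the running time, let all utility values have numerators and denominators at most $2^L$, where $L$ is polynomial in the input size. Distinct values of $r_\theta$ then differ by at least $2^{-2L}$. For $y>2^{3L}$ the oracle's answer $S$ must maximize $r_\theta$, since otherwise \eqref{eq:oracle} would give $s_\theta(S)\ge y\,2^{-2L}>2^L$. For such $y$ we have $r(y)=\sum_\theta\mu(\theta)\max_S r_\theta(S)\ge C$. So the doubling stops with $b\le2^{3L+1}$. As $C\le2^L$, there are $O(L+|\log(\epsilon\vmin)|)$ steps in total, each making $|\Theta|$ oracle calls.
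\end{proof}

\appendix

\section{Omitted Details of Preliminaries}\label{app:greedy}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
(a) For non-negative weights, the greedy algorithm returns a maximum weight independent set on any non-increasing order \citep{Edm71}. Stopping at $\bot$ discards only elements of weight zero.

Conversely, let $S$ have maximum weight. Choose a sorted $\pi$ in which, among items of equal weight, the elements of $S$ come first, then $\bot$, and then the rest. Suppose that $\Gr(\pi)\ne S$, and let $j$ be the first element on which the two sets differ. Since $S$ is independent and precedes $\bot$, the element $j$ must be kept by the scan and lie outside $S$. The tie rule then gives $w(j)>0$. Extend the set kept so far, including $j$, to a maximal independent subset of $S\cup\{j\}$. The result has at least $|S|$ elements. So it is either $S\cup\{j\}$, or $(S\setminus\{i\})\cup\{j\}$ for some $i\in S$ that comes after $j$. In the second case the tie rule gives $w(i)<w(j)$. In both cases the result is heavier than $S$, a contradiction.

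(b) The elements kept before $e$ span all elements scanned before $e$. Hence the scan keeps $e$ exactly when no circuit consists of $e$ and elements that precede it. In every sorted ordering the strictly heavier elements precede $e$, and in some sorted ordering nothing else does. The claim now follows from (a).
\end{proof}

\end{document}
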